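\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={(\arabic*)}}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\rank}{rank}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Cam}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
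\renewcommand{\supset}{\supseteq}

\begin{document}

\title{Hamming sandwiches of least rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m\ge3$ we construct a primitive association scheme of degree $n=m^{11}$ and rank $14$ whose automorphism group is the imprimitive group $\Sym(m)^{11}$. This halves the rank of Eberhard's counterexample to a conjecture of Babai. The scheme is obtained by splitting two relations of a Hamming scheme along a $4$-$(11,5,3)$ design, and all its properties are verified by hand.

The rank is best possible: a primitive coherent configuration of rank at most $13$ whose automorphism group has sublinear minimal degree must be a Cameron scheme. We also classify the exceptions of rank $14$, and find that the exponent $11$ cannot be lowered.
\end{abstract}

\maketitle

\section{Introduction}

The orbitals of a primitive permutation group form a primitive coherent configuration, but the automorphism group of a primitive coherent configuration can be far from primitive. Babai conjectured that this discrepancy disappears when the automorphism group is large. Eberhard~\cite{E} showed that it does not, by exhibiting a counterexample of rank $28$. The positive results for general configurations of fixed rank stop at rank $4$. This paper is about what happens in between.

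\subsection{Definitions}

We use the language of \cite{E}. A \emph{homogeneous coherent configuration} $\X$ on a finite set $V$ is a partition of $V^2$ into relations, or \emph{colors}, which contains the diagonal, is closed under transposition, and is such that the adjacency matrices of the colors span an algebra. Its \emph{degree} is $|V|$ and its \emph{rank} is the number of colors. It is an \emph{association scheme} if all colors are symmetric. It is \emph{primitive}, or a PCC, if every nondiagonal color is a connected digraph. The group $\Aut(\X)$ consists of the permutations of $V$ that preserve every color, and $\X$ is \emph{schurian} if its colors are the orbits of this group on $V^2$. We write $\X\le\X'$ if $\X$ refines $\X'$.

Let $m\ge2k$ and $V=\binom{[m]}{k}^d$. Coloring a pair $(u,v)$ by the vector $(|u_i\setminus v_i|)_{i\le d}$ gives the tensor power $\J(m,k)^d$ of the Johnson scheme. Coloring it by the orbit of this vector under a group $G\le\Sym(d)$ gives a \emph{Cameron scheme}, denoted $\Cam(m,k,d)$ when $G=\Sym(d)$. A \emph{Cameron sandwich} is an association scheme $\X$ with
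\[
\J(m,k)^d\le\X\le\Cam(m,k,d),
\]
and a \emph{Hamming sandwich} is a Cameron sandwich with $k=1$.

For a permutation group $G$ of degree $n$, the \emph{minimal degree} $\mu(G)$ is the least size of the support of a nontrivial element, or $n$ if $G=1$. The \emph{thickness} $\theta(G)$ is the largest degree of an alternating section of $G$. A \emph{$t$-$(d,k,\lambda)$ design} is a set of $k$-subsets (\emph{blocks}) of a $d$-set such that every $t$-subset lies in exactly $\lambda$ blocks. Repeated blocks are never allowed.

\subsection{The conjecture of Babai and the theorem of Eberhard}

Babai's conjecture (see \cite[Conjecture~12.1]{B18}) is recorded in three forms in \cite[Conjectures~1.3--1.5]{E}. Here \emph{quasipolynomial} means at most $\exp O((\log n)^{O(1)})$.

\begin{conjecture}[Babai]\label{conj:babai}
Let $\X$ be a PCC of degree $n$ and let $G=\Aut(\X)$.
\begin{enumerate}[(A)]
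\item If $\X$ is not a Cameron scheme then $|G|$ is quasipolynomial.
\item If $G$ is not primitive then $|G|$ is quasipolynomial.
\item If $\X$ is not a Cameron scheme then $\mu(G)\ge cn$ and $\theta(G)\le(\log n)^{O(1)}$, where $c>0$ is a constant.
\end{enumerate}
\end{conjecture}

Babai~\cite{B14} proved (C) in rank $3$. Kivva proved it in rank $4$ \cite{K4} and for distance-regular graphs of bounded diameter~\cite{Kdrg}. In the direction of (A), Sun and Wilmes~\cite{SW} classified the PCCs with more than $\exp(n^{1/3}(\log n)^C)$ automorphisms, and a recent preprint of Dbouk, Germany, Mouawad and Najem~\cite{DGMN} proves (A) for strongly regular graphs. Nevertheless all three statements are false.

\begin{theorem}[{Eberhard \cite[Theorem~1.6]{E}}]\label{thm:eberhard}
For each $m\ge3$, some Hamming sandwich of degree $m^8$ and rank $28$ is primitive and has an imprimitive automorphism group of order $8\,m!^8$, minimal degree $2m^7$ and thickness $m$.
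\end{theorem}

Eberhard also found counterexamples to (A) and (C) of rank $24$, with primitive automorphism group. He proposed the \emph{sandwich conjecture}, which is (A) with Cameron sandwiches in place of Cameron schemes. He showed that it would exclude counterexamples to (A) of rank below $12$, and he noted that (C) was open already in rank $5$.

\subsection{Sandwiches of least rank}

Our main result halves the rank in Theorem~\ref{thm:eberhard}. At the same time it removes every symmetry among the coordinates, so that the automorphism group is as small as that of a Hamming sandwich can be.

\begin{theorem}\label{thm:main}
Let $m\ge3$ and $n=m^{11}$. There is a primitive association scheme $\X$ of degree $n$ and rank $14$ with
\[
\Aut(\X)=\Sym(m)^{11},
\]
acting coordinatewise on $[m]^{11}$. This group is imprimitive, and it has order $m!^{11}\ge\exp(n^{1/11})$, minimal degree $2n^{10/11}$ and thickness $n^{1/11}$.
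\end{theorem}

The examples in \cite{E} are built from a permutation group and a subgroup of index two, and their coherence is checked by computer. Ours come from designs. We will attach a Hamming sandwich $[m]^{\fS_\cB}$ of degree $m^d$ to any nontrivial $(k-1)$-$(d,k,\lambda)$ design $\cB$ with $k=\lfloor d/2\rfloor$. The next theorem says that up to rank $14$ there are no other counterexamples to (C).

\begin{theorem}\label{thm:optimal}
There is a constant $c>0$ such that the following holds. Let $\X$ be a PCC of degree $n$ and rank at most $14$ with $\mu(\Aut(\X))<cn$. Then either
\begin{enumerate}
\item $\X$ is a Cameron scheme, or
\item $\X$ has rank $14$ and $\X\cong[m]^{\fS_\cB}$, where $\cB$ is a $4$-$(11,5,\lambda)$ or $5$-$(12,6,\lambda)$ design with $\lambda\in\{2,3\}$.
\end{enumerate}
\end{theorem}

A primitive Cameron scheme is schurian, so it has a primitive automorphism group. Hence the rank in Theorem~\ref{thm:main} is optimal. The exponent $1/11$ is smaller than Eberhard's $1/8$, but by (2) this loss is forced in rank $14$.

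\begin{corollary}\label{cor:threshold}
Conjecture~\ref{conj:babai}(C) is true for PCCs of rank at most $13$ and false for PCCs of rank $14$.
\end{corollary}

Theorem~\ref{thm:main} also refutes (A) and (B) in rank $14$. For these two statements our matching lower bound is conditional, as is the bound $12$ in \cite{E}.

\begin{proposition}\label{prop:conditional}
If the sandwich conjecture is true, then Conjecture~\ref{conj:babai}(A) and (B) hold for PCCs of rank at most $13$.
\end{proposition}

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:designs} and~\ref{sec:rigid}. Section~\ref{sec:small} classifies the sandwiches of rank at most $14$. Section~\ref{sec:motion} contains the auxiliary reduction to sandwiches that is needed for Theorem~\ref{thm:optimal}.

\section{Set association schemes from designs}\label{sec:designs}

Let $\Omega$ be a set of size $d\ge2$, and let $\fS$ be a partition of $2^\Omega$ in which sets in the same cell have the same size. Let $[m]^{\fS}$ be the coloring of pairs from $[m]^\Omega$ in which the color of $(u,v)$ is the cell containing $\{i:u_i\ne v_i\}$. We call $\fS$ a \emph{set association scheme} of \emph{degree} $d$ if $[m]^{\fS}$ is an association scheme for all $m\ge2$. By \cite[Proposition~2.3]{E} this agrees with the original definition.

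The \emph{rank} of $\fS$ is its number of cells, which is also the rank of $[m]^{\fS}$. The group $\Aut(\fS)\le\Sym(\Omega)$ is the stabilizer of all the cells. We call $\fS$ \emph{schurian} if its cells are the orbits of this group, and \emph{homogeneous} if the singletons form one cell.

\begin{lemma}[{\cite[Lemmas~2.2 and~2.4]{E}}]\label{lem:E}
Let $\fS$ be a set association scheme and let $m\ge3$.
\begin{enumerate}
\item Complementation permutes the cells of $\fS$, and the containment graph between any two cells is biregular.
\item $[m]^{\fS}$ is primitive if and only if $\fS$ is homogeneous.
\item $\Aut([m]^{\fS})=\Sym(m)\wr\Aut(\fS)$.
\end{enumerate}
\end{lemma}

We write $a+i$ and $a-i$ for the result of adding $i$ to, or removing $i$ from, a set $a$. Define operators $U$ and $D$ on functions $f:2^\Omega\to\R$ by
\[
(Uf)(a)=\sum_{i\in a}f(a-i),\qquad (Df)(a)=\sum_{i\notin a}f(a+i),
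\]
and let $W(\fS)$ be the space of functions that are constant on the cells of $\fS$. The next two proofs use classical ideas: the $\mathfrak{sl}_2$-action generated by $U$ and $D$ (see Proctor~\cite{P}), and Delsarte's harmonic functions~\cite{D}. Their interaction with the Hamming scheme is familiar from Bachoc's harmonic MacWilliams identity~\cite{Ba}.

\begin{lemma}\label{lem:criterion}
If $W=W(\fS)$ is invariant under $U$ and $D$, then $\fS$ is a set association scheme.
\end{lemma}

\begin{proof}
Identify the functions on $2^\Omega$ with $(\R^2)^{\otimes d}$. Then for real $s$,
\[
\exp(sU)=\begin{pmatrix}1&0\\s&1\end{pmatrix}^{\otimes d},\qquad
\exp(sD)=\begin{pmatrix}1&s\\0&1\end{pmatrix}^{\otimes d}.
\]
These maps preserve $W$. So does the $d$th tensor power of a diagonal matrix, because cells determine size. Hence $P^{\otimes d}W=W$ for all $P\in\mathrm{GL}_2(\R)$.

For a function $f$ let $A(f)$ be the matrix indexed by $[m]^\Omega$ with $(u,v)$ entry $f(\{i:u_i\ne v_i\})$. Let $J$ be the $m\times m$ all-ones matrix. For $b\subset\Omega$ let $E_b$ be the tensor product with factor $I-J/m$ at each $i\in b$ and $J/m$ at each $i\notin b$. The $E_b$ are orthogonal idempotents, and
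\[
A(f)=\sum_{b\subset\Omega}(P^{\otimes d}f)(b)\,E_b,\qquad\text{where }P=\begin{pmatrix}1&m-1\\1&-1\end{pmatrix}.
\]
Thus $A(f)A(f')=A(f'')$, where $P^{\otimes d}f''$ is the pointwise product of $P^{\otimes d}f$ and $P^{\otimes d}f'$. Since $W$ is closed under pointwise products, $f,f'\in W$ implies $f''\in W$. So the colors of $[m]^{\fS}$ span an algebra.
\end{proof}

Now let $k=\lfloor d/2\rfloor\ge2$, and let $\cB$ be a $(k-1)$-$(d,k,\lambda)$ design on $\Omega$ with $0<\lambda<d-k+1$. Start with the partition of $2^\Omega$ by size, and split the $k$-sets into the blocks and the rest. If $d$ is odd, also split the $(k+1)$-sets into the complements of blocks and the rest. Call the resulting partition $\fS_\cB$.

\begin{proposition}\label{prop:design}
The partition $\fS_\cB$ is a homogeneous set association scheme of rank $2(d-k+1)$, and $\Aut(\fS_\cB)=\Aut(\cB)$.
\end{proposition}

\begin{proof}
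Only coherence needs proof. Let $1_j$ be the indicator function of the $j$-sets, and put
\[
f=1_\cB-\frac{\lambda}{d-k+1}1_k,\qquad f^c(a)=f(\Omega\setminus a).
\]
The space $W(\fS_\cB)$ is spanned by $1_0,\dots,1_d$ and $f$, together with $f^c$ if $d$ is odd. The span of the $1_j$ is invariant under $U$ and $D$.

The design property says that $Df=0$, so $\sum_{a\supset e}f(a)=0$ whenever $|e|<k$. If $|b|=d-k-1$, then $|b|\le k$ and inclusion--exclusion gives
\[
(Uf)(\Omega\setminus b)=\sum_{a\cap b=\emptyset}f(a)=\sum_{e\subset b}(-1)^{|e|}\sum_{a\supset e}f(a)=(-1)^kf(b).
\]
If $d$ is even this means $Uf=0$. If $d$ is odd it means $Uf=(-1)^kf^c$, and since complementation interchanges $U$ and $D$ we also have $Uf^c=0$ and $Df^c=(-1)^kf$. In both cases Lemma~\ref{lem:criterion} applies.
\end{proof}

\section{A set association scheme with no automorphisms}\label{sec:rigid}

To prove Theorem~\ref{thm:main} we need a $4$-$(11,5,\lambda)$ design with trivial automorphism group. We derive one from a $5$-$(12,6,3)$ design whose automorphism group is regular.

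Designs with these parameters were first constructed by Brouwer~\cite{Br}. They were studied further by Kreher, de Caen, Hobart, Kramer and Radziszowski~\cite{KCHKR}, and McKay and Radziszowski~\cite{MR} showed by computer that there are $23$ of them. The design below must therefore be on their list. We give a description from which both the design property and the automorphism group can be checked directly.

\subsection{Construction}

Call an index $i\in[4]$ \emph{active} for $x\in\F_3^4$ if $\sum_{j\ne i}x_j=-1$. This condition does not involve $x_i$. Put $\eps_i=1$ if $i$ is active and $\eps_i=0$ otherwise.

A \emph{pairing} is one of the three partitions $12|34$, $13|24$, $14|23$. We attach to $x$ a set $\Pi(x)$ of pairings by the following table. The table extends uniquely to $\F_3^4$ if we require that $\Pi$ commutes with permutations of the indices and is unchanged when a constant is added to all coordinates.
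\[
\begin{array}{ccc}
x&\text{active indices}&\Pi(x)\\ \hline
(0,0,0,0)&\text{none}&\emptyset\\
(0,0,0,1)&\text{none}&\emptyset\\
(0,0,1,2)&3&\{12|34\}\\
(0,0,1,1)&1,2&\{13|24,\ 14|23\}\\
(0,0,0,2)&1,2,3&\{12|34,\ 13|24,\ 14|23\}
\end{array}
\]
In every case
\begin{equation}\label{eq:Pi}
|\Pi(x)|=\eps_1+\eps_2+\eps_3+\eps_4.
\end{equation}

\begin{lemma}\label{lem:lines}
Fix a pairing $\pi$, an index $i$, and the coordinates $x_j$ for $j\ne i$. Then $\pi\in\Pi(x)$ for exactly $1+\eps_i$ values of $x_i$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $i=4$ and that $(x_1,x_2,x_3)$ is one of the following. For $(0,0,0)$, the value $x_4=2$ gives all three pairings and the other values give none. For $(0,1,2)$, the value $x_4=x_j$ gives only the pairing that joins $j$ to $4$. For $(0,0,1)$, the values $0,1,2$ give respectively no pairing, the two pairings other than $12|34$, and $12|34$. Finally, for $(0,0,2)$, the only case with $\eps_4=1$, they give respectively all pairings, $12|34$, and the other two.
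\end{proof}

The point set of our design is $[4]\times\F_3$, with \emph{rows} $\{i\}\times\F_3$ and \emph{columns} $[4]\times\{s\}$. The \emph{shape} of a subset is the vector of sizes of its intersections with the four rows. If it has one point in row $i$, its \emph{mark} $x_i\in\F_3$ is the second coordinate of that point. If it has two, $x_i$ is the second coordinate of the missing point.

Let $\phi$ be the permutation of the pairings that fixes $12|34$ and exchanges the other two. Let $\cD$ consist of the following $6$-sets:
\begin{enumerate}[label={(B\arabic*)}]
\item all sets whose shape is an even permutation of $(3,2,1,0)$;
\item the sets whose shape is a permutation of $(3,1,1,1)$ or $(0,2,2,2)$ and whose three marks sum to $-1$;
\item the sets whose shape is a permutation of $(2,2,1,1)$ and whose marks $x$ satisfy $\phi(\pi)\in\Pi(x)$, where $\pi$ pairs the rows having equally many points.
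\end{enumerate}
Complementation preserves marks and permutes the entries of $(3,2,1,0)$ evenly. Hence $\cD$ is closed under complementation.

\begin{proposition}
$\cD$ is a $5$-$(12,6,3)$ design.
\end{proposition}

\begin{proof}
We count the ways of extending a $5$-set to a block, according to its shape up to order. Note that the two ways of adding a point to a row with one point change the mark to the two other values.

\emph{Shape $(3,2,0,0)$.} Completing the row with two points gives no block. The two empty rows lead to shapes of opposite parity, so one gives three blocks and the other gives none.

\emph{Shape $(3,1,1,0)$.} By parity, the rows with one point together give two blocks. The empty row gives one block, by (B2).

\emph{Shape $(2,2,1,0)$.} Let $i$ be the empty row. By parity, the rows with two points together give one block. The row with one point gives $1-\eps_i$ blocks, by (B2). Row $i$ gives $1+\eps_i$ blocks, by (B3) and Lemma~\ref{lem:lines}.

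\emph{Shape $(2,1,1,1)$.} Let $i$ be the row with two points and let $x$ be the vector of marks. Row $i$ gives $\eps_i$ blocks. For $j\ne i$ let $\pi_j$ be the pairing that joins $i$ to $j$. By Lemma~\ref{lem:lines}, row $j$ gives $\eps_j$ blocks if $\phi(\pi_j)\in\Pi(x)$ and $1+\eps_j$ blocks otherwise. As $\phi(\pi_j)$ runs over all pairings, the total is $3+\eps_1+\dots+\eps_4-|\Pi(x)|$, which is $3$ by \eqref{eq:Pi}.
\end{proof}

\subsection{Automorphisms}

Let $C$ be the group of order $3$ generated by $(i,s)\mapsto(i,s+1)$. Let $V_4$ be the Klein four-group acting on the first coordinate. Its elements are even and fix every pairing. So $K=V_4\times C$ is a regular group of automorphisms of $\cD$.

\begin{proposition}\label{prop:regular}
$\Aut(\cD)=K$.
\end{proposition}

\begin{proof}
Let $A=\Aut(\cD)$. We first show that $N_A(C)=K$. An element of $N_A(C)$ has the form $(i,s)\mapsto(\sigma i,\eta s+c_i)$ with $\sigma\in\Sym(4)$ and $\eta=\pm1$. By (B1), $\sigma$ is even. By (B2), $-\eta+\sum_{j\ne i}c_j=-1$ for each $i$, so the $c_i$ are all equal and $\eta=1$. Applying the map to the blocks in (B3) with $|\Pi(x)|=1$ shows that $\sigma$ commutes with $\phi$ on pairings. A $3$-cycle does not commute with a transposition in $\Sym(3)$, so $\sigma\in V_4$, as required.

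Thus $C$ is a Sylow $3$-subgroup of its normalizer, and hence of $A$. It is central in its normalizer. By Burnside's normal complement theorem, $A=QC$ for a normal subgroup $Q$ of order prime to $3$, which must contain $V_4$. The orbits of $Q$ have a common size, which divides $12$ and is prime to $3$, so they are the columns. Hence any $g\in Q$ has the form $(i,s)\mapsto(g_si,s)$ with $g_0,g_1,g_2\in\Sym(4)$.

Let $\iota=(1\,2)(3\,4)$. Add two further points to column $0$. By (B2) and (B3),
\begin{itemize}
\item adding $(i,1)$ and $(j,1)$, with $i\ne j$, gives a block if and only if $j\ne\iota i$;
\item adding $(i,1)$ and $(j,2)$ gives a block if and only if $j=\iota i$.
\end{itemize}
The first statement implies $g_1\iota=\iota g_1$ and the second implies $g_2\iota=\iota g_1$. Therefore $g_1=g_2$. Applying this to the $C$-conjugates of $g$ gives $g_0=g_1=g_2$. So $g$ centralizes $C$ and lies in $K$.
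\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a point $\infty$ of $\cD$, and let $\cB=\{b-\infty:\infty\in b\in\cD\}$. This is a $4$-$(11,5,3)$ design. Since $\cD$ is closed under complementation, every automorphism of $\cB$ extends to an automorphism of $\cD$ fixing $\infty$. So $\Aut(\cB)=1$ by Proposition~\ref{prop:regular}. By Proposition~\ref{prop:design} and Lemma~\ref{lem:E}, $\X=[m]^{\fS_\cB}$ is a primitive association scheme of rank $14$ with $\Aut(\X)=\Sym(m)^{11}$. The fibers of a coordinate projection form a system of imprimitivity. The remaining assertions are immediate, the minimal degree being attained by a transposition in one coordinate.
\end{proof}

\section{Cameron sandwiches of rank at most 14}\label{sec:small}

We need two more results of Eberhard. The first is a computer enumeration, and it is the only one on which our proofs depend.

\begin{proposition}[\cite{E}]\label{prop:E}\leavevmode
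\begin{enumerate}
\item A nonschurian set association scheme of degree at most $8$ has rank at least $25$.
\item Let $\J(m,k)^d\le\X\le\Cam(m,k,d)$ be a primitive Cameron sandwich with $m\ge m_0(k,d)$. If $k=1$ then $\X=[m]^{\fS}$ for a set association scheme $\fS$. If $d\le2$ or $kd<8$ then $\X$ is a Cameron scheme.
\end{enumerate}
\end{proposition}

Part (1) is \cite[Proposition~3.1]{E}. Part (2) combines Propositions~2.3 and~4.9 and Lemmas~4.3, 4.6 and~4.8 of the same paper.

We also use the following standard facts (see Witt~\cite{Wt}). For $3\le k\le6$ there is a unique $(k-1)$-$(k+6,k,1)$ design. The automorphism groups are $\mathrm{AGL}_2(3)$, $\mathrm{P\Gamma L}_2(9)$, $M_{11}$ and $M_{12}$. Each has two orbits on $j$-sets for $k\le j\le6$ and one orbit for all other $j$.

\begin{proposition}\label{prop:sas14}
Let $\fS$ be a nonschurian set association scheme of rank at most $14$. Then $\fS=\fS_\cB$ for a $4$-$(11,5,\lambda)$ or $5$-$(12,6,\lambda)$ design $\cB$ with $\lambda\in\{2,3\}$. In particular $\rank(\fS)=14$.
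\end{proposition}

\begin{proof}
By Proposition~\ref{prop:E}(1), the degree $d$ is at least $9$. Let $r_j$ be the number of cells of $j$-sets. By Lemma~\ref{lem:E}(1), $r_j=r_{d-j}$ and $W(\fS)$ is $U$-invariant. A function $f$ supported on $j$-sets satisfies $\|Uf\|^2=\|Df\|^2+(d-2j)\|f\|^2$. Hence $r_j\le r_{j+1}$ for $j<d/2$, just as in the Livingstone--Wagner theorem for groups.

Let $k\le d/2$ be minimal with $r_k>1$. Then $r_j\ge2$ for $k\le j\le d-k$, so
\begin{equation}\label{eq:rank}
14\ge\rank(\fS)\ge2(d-k+1).
\end{equation}
Let $\cB$ be a smallest cell of $k$-sets. By biregularity it is a $(k-1)$-$(d,k,\lambda)$ design, with $\lambda\le(d-k+1)/2$. So $\lambda\le3$.

If $d-k\le5$ then $(d,k)$ is $(9,4)$ or $(10,5)$, so $\cB$ or a derived design is a $3$-$(9,4,\lambda)$ design. In such a design a pair lies in $7\lambda/2$ blocks and a point lies in $28\lambda/3$ blocks. This forces $6\mid\lambda$, which is impossible.

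Therefore $d=k+6$ with $3\le k\le6$, and equality holds in \eqref{eq:rank}. That is, $r_j=2$ for $k\le j\le6$ and $r_j=1$ otherwise. It follows that $W(\fS)$ is spanned by the functions $1_j$ and $U^i1_\cB$, so $\fS$ is determined by $\cB$ and $\Aut(\fS)=\Aut(\cB)$. If $\lambda=1$ then this group has $14$ orbits on subsets, and $\fS$ is schurian. So $\lambda\in\{2,3\}$. If $k\in\{5,6\}$ we are done.

Suppose that $k\in\{3,4\}$, and let $Z$ be the number of blocks in a uniformly random $(k+1)$-set. Then
\[
\mathbf{E}Z=\frac{(k+1)\lambda}{7},\qquad \mathbf{E}Z(Z-1)=\frac{k(k+1)\lambda(\lambda-1)}{42}.
\]
The mean is not an integer and $r_{k+1}=2$, so $Z$ takes exactly two values $0\le p<q\le k+1$. The equation $\mathbf{E}(Z-p)(Z-q)=0$ reads
\[
k(k+1)\lambda(\lambda-1)-6(k+1)\lambda(p+q-1)+42pq=0.
\]
For $(k,\lambda)=(4,2)$ this fails modulo $3$. In the other cases reduction modulo $7$ determines $p+q$, and then the equation determines $pq$.

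If $(k,\lambda)=(3,2)$ then $(p,q)=(1,4)$. Each block meets three other blocks in two points, so it lies in exactly one $4$-set with $Z=4$. These $4$-sets form a $2$-$(9,4,1)$ design, which is impossible as $3\nmid8$.

If $(k,\lambda)=(3,3)$ then $(p,q)=(0,2)$. But the sum of $Z$ over the $4$-sets containing a given triple outside $\cB$ is $9$, which is odd.

If $(k,\lambda)=(4,3)$ then $(p,q)=(2,5)$. But the sum of $Z$ over the six $5$-sets containing a given block is $6+4\cdot2=14$, which is not divisible by $3$.
\end{proof}

\begin{corollary}\label{cor:sandwich14}
A primitive Cameron sandwich of rank at most $14$ and sufficiently large degree satisfies conclusion (1) or (2) of Theorem~\ref{thm:optimal}.
\end{corollary}

\begin{proof}
The rank is at least that of $\Cam(m,k,d)$, which is $\binom{k+d}{k}$. So $k$ and $d$ are bounded, $m$ is large, and either $d\le2$, or $(k,d)=(2,3)$, or $k=1$. By Proposition~\ref{prop:E}(2) we may assume that the sandwich is $[m]^{\fS}$ for a set association scheme $\fS$. If $\fS$ is schurian this is a Cameron scheme. Otherwise Proposition~\ref{prop:sas14} applies.
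\end{proof}

\section{Reduction to sandwiches}\label{sec:motion}

It remains to remove the assumption that $\X$ is a sandwich.

\begin{proposition}\label{prop:motion}
For every $r$ there is $c_r>0$ such that every PCC $\X$ of degree $n$ and rank at most $r$ with $\mu(\Aut(\X))<c_rn$ is a Cameron sandwich.
\end{proposition}

The proof begins with Babai's distinguishing number~\cite{B81} and a claw argument in the style of Bose~\cite{Bo}. Clique geometries were used for related purposes in \cite{SW,K4,Kdrg}. It ends with the following result.

\begin{theorem}[{Eberhard--Muzychuk \cite[Theorem~1]{EM}}]\label{thm:EM}
If $\X$ is a primitive association scheme with $\J(m,k)^d\le\X$, and $m$ is large enough in terms of $k$ and $d$, then $\X$ is a Cameron sandwich (possibly with other parameters).
\end{theorem}

Suppose that Proposition~\ref{prop:motion} is false. Then there is a sequence of PCCs $\X$ of a fixed rank $r\ge3$, none of them a Cameron sandwich, each with an automorphism $g\ne1$ whose support $S$ has size $o(n)$. Asymptotic notation refers to this sequence and is uniform in the vertices. We write $a\gg b$ for $b=O(a)$, and we assume throughout that $n$ is large.

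Let the colors be $R_i$, with valencies $n_i$, and let $\chi(x,y)$ be the color of $(x,y)$. Let $\cA$ be the algebra of matrices whose entries depend only on the color. We identify a union of colors with its adjacency matrix. Distance in a nondiagonal color graph depends only on the color, so each such graph has diameter less than $r$. In particular its valency tends to infinity.

\subsection{Large cliques}

Let $\rho=n-\max_in_i$ and $h=n/\rho$. Let $\delta(x,y)$ be the number of $z$ with $\chi(z,x)\ne\chi(z,y)$. This number depends only on $\chi(x,y)$ and satisfies the triangle inequality. Its average over $V^2$ is $n-\sum n_i^2/n\ge\rho$. Hence $\delta(x,y)\ge\rho/r$ for all $x\ne y$.

If $x\in S$, then every vertex counted by $\delta(x,gx)$ lies in $S$. Therefore $\rho=o(n)$, and both $\rho$ and $h$ tend to infinity. Call two vertices \emph{distant} if their color is the one of largest valency. Let $\Gamma$ be the union of the other colors, a reflexive symmetric relation of valency $\rho$. The vertices counted by $\delta(x,gx)$ lie in $\Gamma(x)\cup\Gamma(gx)$, and $g$ preserves $S$, so
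\begin{equation}\label{eq:dense}
|S\cap\Gamma(x)|\ge\rho/(2r)\qquad(x\in S).
\end{equation}
Also, if $B\in\cA$ is nonnegative with row sums $b$, then
\begin{equation}\label{eq:distant}
B(x,y)\le b/(n-\rho)\qquad(x,y\text{ distant}).
\end{equation}

Pass to a subsequence on which each intersection number is either $o(\rho)$ or $\gg\rho$. Put $\Delta_0=\Gamma$, and let $\Delta_{j+1}$ be the union of the colors on which the matrix $\Delta_j^2$ is $\gg\rho$. By \eqref{eq:distant}, $\Delta_1\subset\Delta_0$. So the $\Delta_j$ decrease, and within $r$ steps they stabilize at a symmetric relation $\Delta$.

\begin{lemma}
$\Delta$ is nonempty.
\end{lemma}

\begin{proof}
We show by induction that $|\Delta_j\cap S^2|\gg\rho|S|$. For $j=0$ this is \eqref{eq:dense}. If it holds for $j$, then by Cauchy--Schwarz
\[
\sum_{x,y\in S}\Delta_j^2(x,y)\ge\sum_{z\in S}|\Delta_j(z)\cap S|^2\gg\rho^2|S|.
\]
By \eqref{eq:distant}, distant pairs contribute $O(|S|^2\rho^2/n)=o(\rho^2|S|)$ to the left side. Pairs in $\Gamma\setminus\Delta_{j+1}$ also contribute $o(\rho^2|S|)$. Each remaining pair lies in $\Delta_{j+1}$ and contributes at most $\rho$.
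\end{proof}

Thus $\Delta$ is reflexive. Any two $\Delta$-adjacent vertices have at least $\kappa\gg\rho$ common neighbors, and any two nonadjacent vertices have at most $\nu=o(\rho)$. If $C$ is a maximal clique of $\Delta$ and $y\notin C$, then $y$ is nonadjacent to some member of $C$, so
\begin{equation}\label{eq:clique}
|C\cap\Delta(y)|\le\nu.
\end{equation}
In particular distinct maximal cliques share at most $\nu$ vertices. Call a maximal clique \emph{large} if it has at least $\kappa/2$ vertices. Let $T(x,y)$ be the number of large cliques containing both $x$ and $y$.

\begin{lemma}\label{lem:T}
$T\in\cA$, and the diagonal entry $t$ of $T$ satisfies $1\le t=O(1)$.
\end{lemma}

\begin{proof}
Fix $x$, and let $y_1,\dots,y_s$ be a largest set of pairwise nonadjacent vertices of $\Delta(x)$. The sets $\Delta(x)\cap\Delta(y_i)$ cover $\Delta(x)$, have size at least $\kappa$, and meet pairwise in at most $\nu$ vertices. So $s=O(1)$. The vertices lying in the $i$th set and no other form a clique, since two nonadjacent ones could replace $y_i$. Extend this clique, together with $x$, to a large clique $C_i$. Then $C_1,\dots,C_s$ cover all but $s^2\nu$ vertices of $\Delta(x)$. Any other maximal clique through $x$ has at most $s\nu+s^2\nu$ vertices, so it is not large. Hence $1\le T(x,x)=O(1)$.

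We claim that for each fixed $j\ge1$,
\[
\Delta^{j+1}(x,y)=\sum_{C\ni x}|C|^{j-1}|C\cap\Delta(y)|+o(\rho^j)=\sum_{C\ni x,y}|C|^j+o(\rho^j),
\]
where $C$ runs over large cliques. The second equality is \eqref{eq:clique}. The first holds for $j=1$ by the previous paragraph, and for $j>1$ by summing the formula for $\Delta^j(x,z)$ over $z\in\Delta(y)$.

Choose a fixed $\ell$ so large that $\sum_{C\ni x,y}\bigl(1-(1-|C|/\rho)^\ell\bigr)$ is always within $1/4$ of $T(x,y)$. By the claim, this sum is within $o(1)$ of a function of $\chi(x,y)$. As $T(x,y)$ is an integer, it depends only on $\chi(x,y)$.
\end{proof}

The relation $T(x,y)=t$ is an equivalence relation and a union of colors, and it contains no distant pair. By primitivity it is equality. We may therefore identify each vertex with the set of large cliques containing it. So $V\subset\binom Mt$ for a set $M$, whose elements we call \emph{points}, and $T(x,y)=|x\cap y|$. For $u\in M$ let $C_u=\{x\in V:u\in x\}$ be the corresponding clique. Then $|C_u|=\Theta(\rho)$.

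\begin{lemma}\label{lem:spread}
Let $x\in V$ and $u\in M\setminus x$. For every color $i$, only $O(n_i/h)$ vertices of $R_i(x)$ contain $u$. Consequently $|C_u\cap\Gamma(x)|=O(\rho/h)$, and $|C_u\cap C_w|=O(\rho/h)$ for all distinct $u,w\in M$.
\end{lemma}

\begin{proof}
A clique of $\Delta_j$ of size at least $\kappa/2$ is also a clique of $\Delta_{j+1}$. So if $C_u\subset\Gamma(x)$, then $C_u\cup\{x\}$ is a clique of $\Delta$, contrary to maximality. Hence some $y\in C_u$ is distant from $x$, and $|R_i(x)\cap C_u|\le(R_i\Gamma)(x,y)=O(n_i/h)$ by \eqref{eq:distant}. Summing over the colors in $\Gamma$ gives the second assertion. For the third, apply the second with $x\in C_w\setminus C_u$.
\end{proof}

\subsection{The vertex set}

The automorphism $g$ permutes $M$, with nonempty support $F$. If $u\in F$, the vertices of $C_u$ fixed by $g$ lie in $C_u\cap C_{gu}$. So almost all of $C_u$ lies in $S$, and $|F|=O(|S|/\rho)=o(h)$.

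Fix $v\in F$ and let $v'=gv$. Call a vertex $x$ \emph{special} if $x\cap F=\{v\}$, in which case $gx=x-v+v'$. By Lemma~\ref{lem:spread}, all but $o(\rho)$ vertices of $C_v$ are special. Let $R$ be the union of the colors of the pairs $(x,gx)$ and $(gx,x)$ with $x$ special, and let $n_R$ be its valency.

Since $T\in\cA$, every pair in $R$ has the form $(y,y-u+u')$. We say that it \emph{exchanges} $u$ and $u'$. Let $M_1,\dots,M_d$ be the \emph{classes} of the equivalence relation on $M$ generated by these exchanges. As $R$ is connected, $k_i=|y\cap M_i|\ge1$ is independent of $y\in V$. So $d\le t$, and double counting gives $m_i=|M_i|=\Theta(h)$.

Let $N$ be the $M\times V$ incidence matrix, so that $T=N^\top N$. We write $e_u$ and $e_x$ for standard basis vectors.

\begin{lemma}\label{lem:eigen}
For every symmetric $B\in\cA$ there is a scalar $\tau_B$ such that $NBN^\top-\tau_BI$ is constant on each block $M_i\times M_j$.
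\end{lemma}

\begin{proof}
Let $\xi=NBN^\top(e_v-e_{v'})=(1-g)NBN^\top e_v$. This vector is supported on $F$ and has sum zero. If $x$ is special then $e_v-e_{v'}=N(e_x-e_{gx})$. So $N^\top\xi=TBT(e_x-e_{gx})$ vanishes at every vertex $z$ distant from both $x$ and $gx$. Given $u\in F\setminus\{v,v'\}$, Lemma~\ref{lem:spread} provides such a $z$ with $z\cap F=\{u\}$, whence $\xi(u)=0$. Therefore $\xi=\tau_B(e_v-e_{v'})$ for some $\tau_B$.

Put $Y=N(BT-\tau_BI)$. We have shown that $Y(e_x-e_{gx})=0$ for all special $x$. Since $Y^\top Y\in\cA$, the norm of $Y(e_y-e_{y'})$ depends only on $\chi(y,y')$, so it vanishes for all $(y,y')\in R$. In other words, columns $u$ and $u'$ of $NBN^\top-\tau_BI$ agree whenever some pair in $R$ exchanges $u$ and $u'$. This matrix is symmetric, so the lemma follows.
\end{proof}

\begin{lemma}
The $k_i$ have a common value $k$, and the $m_i$ have a common value $m$.
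\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:eigen} with $B=I$, noting that $(NN^\top)(u,w)=|C_u\cap C_w|$. By double counting, for distinct $u,u'\in M_i$ and for $w\in M_j$ with $j\ne i$,
\[
|C_u|=\frac{nk_i}{m_i},\qquad|C_u\cap C_{u'}|=\frac{nk_i(k_i-1)}{m_i(m_i-1)},\qquad|C_u\cap C_w|=\frac{nk_ik_j}{m_im_j}.
\]
Moreover $\tau_I=|C_u\setminus C_{u'}|$, so
\begin{equation}\label{eq:tau}
p:=\frac{\tau_I}{n}=\frac{k_i(m_i-k_i)}{m_i(m_i-1)}\sim\frac{k_i}{m_i}\qquad\text{for every }i.
\end{equation}
Let $(y,y')\in R$ with $y'=y-u+u'$ and $u\in M_i$. The quantity
\[
\sum_{z:\,T(z,y)>T(z,y')}T(z,y')=\sum_{w\in y-u}|(C_w\cap C_u)\setminus C_{u'}|
\]
depends only on $\chi(y,y')$. There are $O(np^2)$ vertices $z$ with $T(y,z)\ge2$, and by Lemma~\ref{lem:spread} only $o(np^2)$ of them contain $u'$. So the quantity equals
\[
np^2\Bigl(\frac{(k_i-1)^2}{k_i}+t-k_i+o(1)\Bigr)=np^2\Bigl(t-2+\frac1{k_i}+o(1)\Bigr).
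\]
Thus $\chi(y,y')$ determines $k_i$. Every color in $R$ contains a pair exchanging $v$ and $v'$, so all the $k_i$ are equal. Then \eqref{eq:tau} shows that all the $m_i$ are equal, because $(m-k)/(m(m-1))$ is strictly decreasing for large $m$.
\end{proof}

\begin{lemma}
$V$ consists of all the sets having $k$ points in each class, and $R$ consists of all the pairs $(x,y)$ with $|x\cap y|=t-1$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:eigen} to the Laplacian $L=n_RI-R$. For distinct $u,u'\in M_i$, the $(u,u')$ entry of $NLN^\top$ is minus the number of edges of $R$ exchanging $u$ and $u'$. The rows of the block $M_i\times M_i$ sum to zero, as $L$ kills constants. So this number of edges is $\tau_L/m$, whatever $i$, $u$ and $u'$ are. For $v$ and $v'$ it is at least the number of special vertices, which is $(1-o(1))nk/m$. Summing over all pairs $u,u'$ gives $n_R\ge(1-o(1))kdm$.

Fix $x\in V$. For $u\notin x$ let $\psi(u)$ be the number of $R$-neighbors of $x$ containing $u$. Then $\psi(u)\le k$ and $\sum_u\psi(u)=n_R$, so $\psi(u)=k$ with $o(m)$ exceptions. The exceptional points lie in $o(n)$ vertices. For $y$ distant from $x$ we have $(RT)(x,y)=\sum_{u\in y}\psi(u)$. This equals $tk$ for some such $y$, and hence for all. Every $u\notin x$ lies in a vertex distant from $x$, so $\psi(u)=k$ without exception. That is, every exchange of a point of $x$ for a new point in the same class yields an $R$-neighbor of $x$. Both assertions follow.
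\end{proof}

\subsection{The colors}

We now know that $V=\binom{M_1}k\times\dots\times\binom{M_d}k$.

\begin{lemma}\label{lem:colors}
The color $\chi(x,z)$ depends only on the numbers $|x\cap z\cap M_i|$.
\end{lemma}

\begin{proof}
Let $i\ne j$ be colors on which $T$ takes the same value, and let $x$ be special. Suppose that $\chi(x,z)=i$ and $\chi(gx,z)=j$. Then $z$ is moved by $g$, and it contains both or neither of $v,v'$. So it contains a point of $F\setminus x$. By Lemma~\ref{lem:spread} there are $O(|F|n_i/h)=o(n_i)$ such $z$. The same holds with $x$ and $gx$ interchanged. By coherence, for every $(x,x')\in R$ only $o(n_i)$ vertices $z$ have $\chi(x,z)=i$ and $\chi(x',z)=j$. Counting such triples in the other order, we find that for every $(x,z)\in R_i$ only $o(n_R)=o(m)$ vertices $x'\in R(x)$ have $\chi(x',z)=j$.

Now let $x,z\in V$ be arbitrary and let $b=x\cap z$. Replace the points of $x\setminus b$, one at a time, by random new points of the same class outside $x\cup z$. Each step preserves the color to $z$ with probability $1-o(1)$. Hence $\chi(y,z)=\chi(x,z)$ for a proportion $1-o(1)$ of the vertices $y\supset b$. By transposition the same is true in the second argument.

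Suppose that also $x'\cap z'=b$. We can choose $y$ with $y\cap z=y\cap z'=b$ such that $\chi(y,z)=\chi(x,z)$ and $\chi(y,z')=\chi(x',z')$. Both of these colors equal $\chi(y,y')$ for almost all $y'\supset b$, so they coincide. Thus $\chi(x,z)=\gamma(x\cap z)$ for some function $\gamma$.

Finally let $x\cap y=b$ with $x\ne y$. The vertices $z$ with $|z\cap y|=t-1$ and $|z\cap x|=|b|+1$ are the sets $y-w+u$, where $u\in x\setminus b$ and $w\in y\setminus b$ lie in the same class. Writing $M(u)$ for the class of $u$, the number of these $z$ with $\chi(x,z)=i$ is
\[
\sum_{u\in x\setminus b:\ \gamma(b+u)=i}\bigl(k-|b\cap M(u)|\bigr).
\]
By coherence this depends only on $i$ and $\gamma(b)$. Comparing $x$ with $x-u+u'$, we see that $\gamma(b+u)=\gamma(b+u')$ whenever $u,u'\notin b$ lie in the same class and this class has fewer than $k$ points of $b$. The lemma follows.
\end{proof}

Lemma~\ref{lem:colors} says that $\J(m,k)^d\le\X$, and in particular that $\X$ is symmetric. Here $k$ and $d$ are bounded and $m\to\infty$. By Theorem~\ref{thm:EM}, $\X$ is a Cameron sandwich. This contradiction proves Proposition~\ref{prop:motion}.

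The remaining statements of the introduction now follow.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Take $c\le\min(c_{14},1)$. By Proposition~\ref{prop:motion}, $\X$ is a Cameron sandwich. The hypothesis forces $n>2/c$, so Corollary~\ref{cor:sandwich14} applies if $c$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Let $\X$ be a PCC of rank at most $13$ that is not a Cameron scheme. Theorem~\ref{thm:optimal} gives $\mu(\Aut(\X))\ge cn$. By a theorem of Wielandt (see \cite[Section~2.7]{K4}), a permutation group of degree $n$ and minimal degree at least $cn$ has thickness $O_c(\log n)$. So (C) holds for $\X$. It fails in rank $14$ by Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:conditional}]
We may assume that $n$ is large and, by the sandwich conjecture, that $\X$ is a Cameron sandwich. By Corollary~\ref{cor:sandwich14} it is a Cameron scheme, which gives (A). Being schurian and primitive, it has a primitive automorphism group, which gives (B).
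\end{proof}

\end{document}
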